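\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mm}[1]{\mathrm{#1}}

\begin{document}

\title[Manifolds with the cohomology ring of $\CP^3\times S^7$]{The complete classification of smooth manifolds with the cohomology ring of $\CP^3\times S^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all simply connected closed smooth $13$-manifolds with the cohomology ring of $\CP^3\times S^7$ up to diffeomorphism, homeomorphism and homotopy equivalence, with no condition on the first Pontryagin class $p_1$. Each value of $p_1$ is taken by $1$, $2$, $3$ or $6$ oriented manifolds, according to its residue modulo $24$. There are two homeomorphism types when $p_1\equiv0,5,7\pmod 8$ and one otherwise, and there are $33$ homotopy types in all. This corrects and completes a theorem of Shen. As an application, we classify all smooth free $S^1$-actions on $S^7\times S^7$.
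\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A basic question of geometric topology is how many manifolds share a given cohomology ring. Classical answers include those of Wall for highly connected manifolds \cite{Wall}, of Barden in dimension $5$ \cite{Barden}, and of Kreck and Stolz for a family of $7$-manifolds containing the Aloff--Wallach spaces \cite{KreckStolz}.

Homology and cohomology have integer coefficients unless others are shown. By a \emph{cohomology $\CP^3\times S^7$} we mean a simply connected, closed, smooth $13$-manifold $M$ with $H^*(M)\cong H^*(\CP^3\times S^7)$ as rings. Every orbit space of a smooth free $S^1$-action on $S^7\times S^7$ is one, for instance the Einstein manifolds of Wang and Ziller over $\CP^3\times\CP^3$ \cite{WZ}. If $x$ generates $H^2(M)$, then $p_1(M)=px^2$ for an integer $p$ independent of the sign of $x$, and we write $p_1(M)=p$.

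Let $L$ be the Hopf line bundle. For $p\in\Z$, let $S_p$ be the sphere bundle of the real vector bundle of rank $8$ over $\CP^3$ which is stably equivalent to $(p-4)L$. It is a cohomology $\CP^3\times S^7$ with $p_1(S_p)=p$. We may also form connected sums with elements of the group $\Theta_{13}\cong\Z_3$ of homotopy $13$-spheres \cite{KM}.

We need one more invariant. Put $\rho(M)=0$ if the map $x\colon M\to\CP^\infty$ can be deformed into $\CP^4$, and $\rho(M)=1$ otherwise. This is a homotopy invariant. In the terminology of \cite{Shen1}, $\rho(M)=0$ means that $M$ admits a restriction lift.

\begin{theorem}\label{main}
For each integer $p\equiv0,2,5,7\pmod8$ there is a cohomology $\CP^3\times S^7$, denoted $N_p$, with $p_1(N_p)=p$, such that the following hold for any two cohomology $\CP^3\times S^7$'s $M$ and $M'$.
\begin{enumerate}
\item If $M$ is oriented and $p_1(M)=p$, then $M$ is orientation-preservingly diffeomorphic to exactly one manifold in the table below, where $\Sigma$ runs through the three elements of $\Theta_{13}$.
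\[
\begin{array}{|c|c|c|}
\hline
 & 3\nmid p & 3\mid p\\ \hline
p\equiv1,3,4,6\pmod 8 & S_p & S_p\#\Sigma\\ \hline
p\equiv0,2,5,7\pmod 8 & S_p,\ \ N_p & S_p\#\Sigma,\ \ N_p\#\Sigma\\ \hline
\end{array}
\]
If orientations are ignored, the only further identification is that of $\Sigma$ with $-\Sigma$.
\item We have $\rho(N_p)=1$ for $p\equiv0,5,7\pmod8$. For $p\equiv2\pmod 8$, the manifold $N_p$ is homeomorphic to $S_p$.
\item $M$ and $M'$ are homeomorphic if and only if $p_1(M)=p_1(M')$ and $\rho(M)=\rho(M')$.
\item $M$ and $M'$ are homotopy equivalent if and only if $p_1(M)\equiv p_1(M')\pmod{24}$ and $\rho(M)=\rho(M')$. There are exactly $33$ homotopy types.
\end{enumerate}
\end{theorem}

In particular, $p_1$ determines the diffeomorphism type exactly when
\[
p_1\equiv1,4,11,14,17,19,20,22\pmod{24}.
\]

Shen \cite{Shen1} classified the nonspin manifolds with $\rho=0$, up to a homotopy sphere when $3\mid p_1$, and conjectured that $\rho$ always vanishes. Theorem \ref{main} (2) disproves this conjecture. Basu, Kasilingam and Sarkar \cite{BKS} treated the manifolds homeomorphic to $\CP^3\times S^7$.

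The closest earlier statement is \cite[Theorem 1.1]{Shen2}. It asserts that $p_1$ always determines the homeomorphism type, and that $p_1$ modulo $24$ determines the homotopy type. It also asserts that $p_1$ determines the diffeomorphism type up to a homotopy sphere if $p_1$ is odd, and completely if $\gcd(p_1,6)=1$ or $p_1\equiv4\pmod{24}$. By Theorem \ref{main}, these assertions fail for $p_1\equiv0,5,7\pmod8$ and hold otherwise. The gap is in \cite[Proposition 2.4]{Shen2}, where an arbitrary circle action on $S^7\times S^7$ is assumed to descend to each factor. We use the normal type introduced in \cite{Shen1,Shen2} and Kreck's modified surgery \cite{Kreck}, but no result of \cite{Shen2}. The main new step is to compute the whole bordism group and to realize all of its elements.

Shen \cite[Theorem 1.1]{Shen3} showed that the sphere bundle of every real vector bundle of rank at least $7$ over $\CP^3$ has a metric with $\sec\ge0$. Together with Theorem \ref{main}, this gives the following.

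\begin{theorem}\label{curv}
Let $M$ be a cohomology $\CP^3\times S^7$.
\begin{enumerate}
\item If $p_1(M)\equiv1,3,4,6\pmod8$, then $M\#\Sigma$ has a metric with $\sec\ge0$ for some $\Sigma\in\Theta_{13}$. If moreover $3\nmid p_1(M)$, or $M$ has an orientation-reversing diffeomorphism, then $M$ has such a metric.
\item If $\rho(M)=0$, then $M$ is homeomorphic to a manifold with $\sec\ge0$.
\end{enumerate}
\end{theorem}

We do not know whether any $N_p$ has a metric with $\sec\ge 0$.

Finally we turn to circle actions. Two actions are \emph{smoothly equivalent} if there is an equivariant diffeomorphism between them. For $\mathbf a,\mathbf b\in\Z^4$, the linear action on $S^7\times S^7\subset\mathbb C^4\times\mathbb C^4$ with weights $(\mathbf a,\mathbf b)$ is free exactly when $\gcd(a_i,b_j)=1$ for all $i,j$. We then write $M_{\mathbf a,\mathbf b}$ for its orbit space. Let $\Sigma^{14}$ be the exotic $14$-sphere.

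\begin{theorem}\label{actions}
\leavevmode
\begin{enumerate}
\item Passing to the orbit space is a bijection from the smooth equivalence classes of smooth free $S^1$-actions on $S^7\times S^7$ to the unoriented diffeomorphism classes of the manifolds in Theorem \ref{main} (1) other than the $N_p\#\Sigma$ with $8\mid p$. The latter correspond in the same way to the smooth free $S^1$-actions on $(S^7\times S^7)\#\Sigma^{14}$.
\item $M_{\mathbf a,\mathbf b}$ is diffeomorphic to $S_p$, where $p=\sum_i(a_i^2+b_i^2)$. Hence two free linear actions are smoothly equivalent if and only if these sums agree.
\end{enumerate}
\end{theorem}

Shen and Su \cite{SS} classified the linear circle quotients of $S^{2n+1}\times S^{2n+1}$ up to PL homeomorphism. They also showed that $p$ determines $M_{\mathbf a,\mathbf b}$ up to diffeomorphism, among linear quotients, when $p\not\equiv2\pmod4$. Theorem \ref{actions} (2) includes the case which they left open.

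Section \ref{prelim} collects the homotopy theory that we need. Section \ref{normal} identifies the set of our manifolds with a bordism group, which is computed in Section \ref{group}. Section \ref{smoothing} constructs a second smooth structure on $S_p$ for $p\equiv 2\pmod 8$. Theorems \ref{main} and \ref{curv} are proved in Section \ref{proofs}, and Theorem \ref{actions} in Section \ref{circle}.

\section{Preliminaries}\label{prelim}

We use Toda's names for elements of the stable stems. The following relations hold at the prime $2$ \cite[Chapters V, VI and XIV]{Toda}:
\begin{gather}
\eta^3=4\nu,\quad \eta\nu=0,\quad \bar\nu=\epsilon+\eta\sigma,\quad \eta\bar\nu=\nu^3,\quad \eta^2\epsilon=0,\label{rel}\\
\langle\nu,\eta,\nu\rangle=\{\bar\nu\},\qquad
\langle\eta,2\nu,\nu\rangle=\langle2\nu,\nu,\eta\rangle=\{\epsilon,\bar\nu\}.\label{brackets}
\end{gather}
At the prime $3$ we have $\langle\alpha_1,\alpha_1,\alpha_1\rangle=\pm\beta_1$. Recall that if $\tilde\beta$ is a coextension of $\beta$ into the cone $C\alpha$ and $\beta\gamma=0$, then $\tilde\beta\gamma$ is, up to sign, the image of an element of $\langle\alpha,\beta,\gamma\rangle$ on the bottom cell. We always write $\iota$ for the map induced by the inclusion of a bottom cell.

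Let $E=\mm{MO}\langle8\rangle$ and $E_m=\pi_m(E)$. The map $E\to tmf$ is $15$-connected \cite[Theorem 2.1]{Hill}, and the following facts are known \cite{Giambalvo,HR,Bauer,BR}. The unit $\pi_m^s\to E_m$ is an isomorphism for $m\le6$. Thus $E_0,\dots,E_6$ are
\[
\Z,\quad \Z_2\{\eta\},\quad \Z_2\{\eta^2\},\quad \Z_8\{\nu\}\oplus\Z_3\{\alpha_1\},\quad 0,\quad0,\quad\Z_2\{\nu^2\}.
\]
Further, $E_7=E_{11}=0$, $E_{12}=\Z$, and
\begin{gather*}
E_8=\Z\{\omega\}\oplus\Z_2\{\epsilon\},\qquad E_9=\Z_2\{\eta\omega\}\oplus\Z_2\{\eta\epsilon\},\\
E_{10}=\Z_2\{\eta^2\omega\}\oplus\Z_3\{\beta_1\},\qquad E_{13}=\Z_3\{\alpha_1\beta_1\},\qquad E_{14}=\Z_2\{\kappa\}.
\end{gather*}
Since $E_7=0$, we have $\bar\nu=\epsilon$ and $\nu^3=\eta\epsilon$ in $E_*$. The map $E_m\to\pi_m(ko)$ is a $2$-local isomorphism for $m=10,11,12$, because there are almost parallelizable manifolds of dimensions $8$ and $12$ with $\hat A$-genus $1$ and $2$ respectively.

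The natural maps $\Theta_{13}\to E_{13}$ and $\Theta_{14}\to E_{14}$ are isomorphisms. Indeed, by \cite{KM}, $\Theta_{13}\cong\pi^s_{13}$, and $\Theta_{14}$ is a complement to the class $\sigma^2$ of Kervaire invariant one in $\pi_{14}^s=\Z_2\{\sigma^2\}\oplus\Z_2\{\kappa\}$.

We write $kL$ for a Whitney multiple of a line bundle $L$, and $L^a$ for a tensor power.

\begin{definition}
A \emph{$p$-structure} on a compact smooth manifold $X$ consists of an orientation, a complex line bundle $L$, and a string structure on $\mathcal N_X+pL$, where $\mathcal N_X$ is the stable normal bundle. We put $x=c_1(L)$. The bordism group of closed $m$-manifolds with $p$-structure is denoted by $\Omega_m(p)$.
\end{definition}

Let $T_p$ be the Thom spectrum of $-pL$ over $\CP^\infty$, with Thom class $U$ in degree $0$. Then $\Omega_m(p)=E_m(T_p)$. The spectrum $T_p$ has one cell in each even dimension $2j\ge0$, and its skeleta satisfy
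\begin{equation}\label{quot}
T_p/T_p^{(2j-2)}\simeq\Sigma^{2j}T_{p-j}.
\end{equation}
The collapse induces the Smith homomorphism
\[
s_j\colon\Omega_m(p)\longrightarrow\Omega_{m-2j}(p-j).
\]
It sends $X$ to the zero set of a transverse section of $jL$, and the connecting map of the associated exact sequence takes the sphere bundle of $jL$; see \cite{Smith}. We have
\begin{equation}\label{steenrod}
\mm{Sq}^2(x^jU)=(j-p)x^{j+1}U,\qquad \mathcal P^1(x^jU)=(j-p)x^{j+2}U
\end{equation}
modulo $2$ and $3$ respectively. In particular, the $(2j+2)$-cell is attached to the $2j$-cell by $(p-j)\eta$.

The next lemma describes the attaching maps between cells four dimensions apart. It is classical, but we include a proof since the exact values matter. Define $c(q)$ by
\[
\begin{array}{c|cccccccc}
q \bmod 8&0&1&2&3&4&5&6&7\\ \hline
c(q)&4&1&1&4&2&1&1&2
\end{array}
\]

\begin{lemma}\label{attach}
Localize at $2$.
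\begin{enumerate}
\item If $q$ is odd, the $4$-cell of $T_q$ is attached to $C\eta$ by $a\nu\in\pi_3(C\eta)=\Z_4\{\nu\}$, where $\gcd(a,4)=c(q)$.
\item If $q$ is even, it is attached to $S^0\vee S^2$ by $(a\nu,\eta)$, where $\gcd(a,4)=c(q)$.
\end{enumerate}
Hence $\Omega_3(q)$ is generated by $\iota\nu$, and has order $c(q)$ for odd $q$ and $2c(q)$ for even $q$.
\end{lemma}

\begin{proof}
The order of the attaching map is the index of the image of $\pi_4(T_q)=\Omega_4(q)\to H_4(T_q)=\Z$. This image consists of the numbers $d=\langle x^2,[X]\rangle$, where $X$ is a closed oriented $4$-manifold with $w_2(X)=qx$ and $p_1(X)=qx^2$. The signature $s$ of such a manifold satisfies $3s=qd$.

If $q$ is odd, then $x$ is characteristic. So $d\equiv s\pmod8$, and $8\mid(q-3)d$. If $q$ is even, then $X$ is spin. So $d$ is even, and $16\mid qd$ by Rokhlin's theorem.

Conversely, let $d$ be a multiple of $3$ satisfying these conditions, and put $s=qd/3$. For odd $q$, take a connected sum of $|s|$ copies of $\pm\CP^2$ with signature $s$, with the sum of the generators of $H^2$, and add $S^2\times S^2$ with the class $(2,(d-s)/4)$. For even $q$, take a connected sum of copies of $\pm K3$ with signature $s$, with the zero class, and add $S^2\times S^2$ with the class $(1,d/2)$. These manifolds realize $d$.

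So the $2$-local order of the attaching map is $8/\gcd(q-3,8)$ for odd $q$, and $16/\gcd(q,8)$ for even $q$. It also equals $4/\gcd(a,4)$ and $8/\gcd(a,4)$ respectively. This gives the table.
\end{proof}

The power maps in the next lemma are those used by Adams \cite{Adams} in the study of $J$-groups. The periodicity which they give is known for $tmf$, where the $2$-local orientability of $8L$ is due to Bauer; see \cite{CHO}.

\begin{lemma}\label{power}
Let $a_1,\dots,a_k$ be positive integers with product $A$. Let $V=\bigoplus_iL^{a_i}$, and define $\psi\colon kL\to V$ by $\psi(z)=(z_1^{a_1},\dots,z_k^{a_k})$. There is a homomorphism
\[
\Psi\colon\Omega_m(p)\longrightarrow\Omega_m\Big(p+k-\sum_ia_i^2\Big)
\]
which is an isomorphism after inverting $A$ and satisfies $\Psi\iota=A\iota$. If $s$ is a section of $V$ over $X$ and $\psi-s$ is transverse to zero, then $\Psi[X]$ is represented by the submanifold $\{\psi=s\}$ of the total space of $kL$ over $X$.
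\end{lemma}

\begin{proof}
The map $\psi$ is fibrewise proper of degree $A$. After adding $-(p+k)L$, it gives a map from $T_p$ to the Thom spectrum of $V-(p+k)L$. Under the Thom isomorphisms this map is multiplication by $A$ on homology. So it has degree $A$ on the bottom cell, and it is an equivalence after inverting $A$.

The bundle $V-(\sum a_i^2)L$ over $\CP^\infty$ has $w_2=0$ and $p_1=0$, so it is string. The Thom isomorphism in $E$-homology now defines $\Psi$. Over $X$, the map $\psi$ is properly homotopic to $\psi-s$. The last assertion therefore follows from the Pontryagin--Thom construction.
\end{proof}

Take $k=1$ and $a_1=3$ or $2$, and note that the bottom cell of $T_0=\Sigma^\infty\CP^\infty_+$ splits off. We obtain the following.

\begin{corollary}\label{period}
At the prime $2$, the kernel of $\iota\colon E_m\to\Omega_m(p)$ depends only on $p$ modulo $8$, and it is zero if $8\mid p$. At the prime $3$, it is zero if $3\mid p$.
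\end{corollary}

\section{The normal $B$-structure}\label{normal}

A $p$-structure is a normal $B$-structure in the sense of \cite{Kreck}, where $B=\mm{BO}\langle8\rangle\times\CP^\infty$ carries the product of the universal bundle and $-pL$.

A \emph{marking} of a cohomology $\CP^3\times S^7$ is a choice of orientation and of generator $x\in H^2$. By Poincar\'e duality and the Whitehead theorem, a closed oriented $13$-manifold $M$ with a class $x\in H^2(M)$ is a marked cohomology $\CP^3\times S^7$ if and only if $x\colon M\to\CP^\infty$ is $7$-connected.

\begin{lemma}\label{structure}
A marked manifold $(M,x)$ with $p_1(M)=p$ has a unique $p$-structure inducing the marking. It therefore defines a class $[M,x]\in\Omega_{13}(p)$. This class is zero if $M$ is the sphere bundle of a vector bundle of rank $8$ over $\CP^3$.
\end{lemma}

\begin{proof}
Since $w_2^2\equiv p_1\pmod2$, we have $w_2(M)=px$. So $\mathcal N_M+pL$ is spin and has $p_1=0$. As $H^4(M)$ is torsion-free, it is string. The string structure is unique because $H^1(M;\Z_2)=H^3(M)=0$. For a sphere bundle, the same argument gives a $p$-structure on the disc bundle, which is then a null-bordism.
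\end{proof}

The injectivity in the next proposition is essentially the argument of \cite[Section 3]{Shen1}. The surjectivity adapts \cite[Section 5]{KM}.

\begin{proposition}\label{bijection}
The map $(M,x)\mapsto[M,x]$ is a bijection from the set of marked cohomology $\CP^3\times S^7$'s with $p_1=p$, up to diffeomorphisms preserving the marking, onto $\Omega_{13}(p)$.
\end{proposition}

\begin{proof}
\emph{Injectivity.} Let $W$ be a $B$-bordism between marked manifolds $M_0$ and $M_1$. By surgery below the middle dimension \cite[Section 3]{Kreck}, we may assume that $W\to B$ is $7$-connected. Then $H_i(M_j)\to H_i(W)$ is an isomorphism for $i\le6$. By duality, $H_i(W,M_j)=0$ for $i\ne7$, and the groups $H_7(W,M_0)$ and $H_7(W,M_1)$ are free and dually paired by intersection. Both are quotients of $H_7(W)$. Hence both equal the quotient of $H_7(W)$ by the radical of its skew-symmetric intersection form, and the form on this quotient is unimodular.

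Choose $e_1,f_1,\dots,e_r,f_r\in H_7(W)$ lifting a symplectic basis. These classes are spherical, since $\pi_8(B,W)\cong H_8(B,W)$ and $H_7(B)=0$. By the Whitney trick, they are represented by embedded spheres which are disjoint except for one transverse intersection of $e_i$ with $f_i$ for each $i$. The normal bundles are trivial because $\pi_6(\mm{SO}(7))=0$. So each $e_i\cup f_i$ has a neighbourhood diffeomorphic to $S^7\times S^7$ minus an open disc, and
\[
W\cong W'\#\,r(S^7\times S^7).
\]
The manifold $W'$ is simply connected and $H_*(W',M_j)=0$. It is oriented, and the class $x$ extends over it. The $h$-cobordism theorem gives a diffeomorphism $M_0\to M_1$ preserving the marking.

\emph{Surjectivity.} Represent a given class by a $6$-connected map $X\to B$. Let $K$ be the kernel of $H_6(X)\to H_6(B)=\Z$. It is a direct summand of $H_6(X)$, and it suffices to make it zero.

Since $H_7(B)=0$, we have $K\cong H_7(B,X)\cong\pi_7(B,X)$. As $2\cdot6<13$, we can perform a $B$-surgery on any $u\in K$ \cite[Lemma 2]{Kreck}. The result $X'\to B$ is again $6$-connected. Let $K'$ be its kernel, and let $u'\in K'$ be the class of the dual sphere. Up to homotopy, the trace $Q$ of the surgery is obtained from either end by attaching a $7$-cell. Hence
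\[
K/\langle u\rangle\cong K'/\langle u'\rangle.
\]

If $u$ generates an infinite cyclic summand, then some class in $H_7(X)$ has intersection number $1$ with $u$, and so $u'=0$. We can therefore remove the free part of $K$ without changing its torsion.

Now let $K$ be finite and $u\ne0$. By \cite[Lemma 5.9]{KM}, the rank of the rational intersection form of $Q$ is congruent modulo $2$ to $\chi(Q)+\sum_{i\le6}b_i(\partial Q)$. This rank is even because the form is skew-symmetric, and $\chi(Q)=-1$. Hence $b_6(X')\neq b_6(X)$. So $K'$ is infinite and $u'$ has infinite order. The torsion subgroup of $K'$ then embeds in $K/\langle u\rangle$, and is smaller than $K$. Removing the free part again, we conclude by induction on $|K|$.
\end{proof}

\section{The group $\Omega_{13}(p)$}\label{group}

In this section we prove the following.

\begin{proposition}\label{computation}
The group $\Omega_{13}(p)$ is cyclic of order dividing $6$.
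\begin{enumerate}
\item Its $3$-primary part is $\iota E_{13}$, which is nonzero if and only if $3\mid p$.
\item Its $2$-primary part is nonzero if and only if $p\equiv0,2,5,7\pmod8$.
\item If $p\equiv0,5,7\pmod 8$, the element of order $2$ has nonzero image under $s_5$.
\end{enumerate}
\end{proposition}

These groups are closely related to the homotopy groups of topological Jacobi forms, studied by Bauer and Meier \cite{BM} and by Tominaga \cite{Tominaga}. The results of \cite{BM} suggested the answer, but the proof below is direct.

Write $T=T_p$. In the Atiyah--Hirzebruch spectral sequence of $E_*(T)$, let $\alpha[2j]$ denote the element $\alpha\in E_*$ on the $2j$-cell. The nonzero terms of total degree $13$ are
\[
E_1[12],\qquad E_3[10],\qquad E_9[4],\qquad E_{13}[0].
\]
So $\Omega_{13}(p)$ is finite, and only the primes $2$ and $3$ occur.

\begin{lemma}\label{three}
Proposition \ref{computation} (1) holds.
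\end{lemma}

\begin{proof}
Localize at $3$. The terms of total degree $13$ are generated by $\alpha_1[10]$ and $\alpha_1\beta_1[0]$. By \eqref{steenrod},
\[
d_4(\alpha[2j+4])=\pm(j-p)\,\alpha_1\alpha[2j].
\]
If $p\not\equiv2\pmod3$, then $\alpha_1[10]$ is killed by $1[14]$.

Suppose $p\equiv2\pmod3$. As the stable stems $1$ and $5$ vanish, $T^{(10)}/S^0$ has a wedge summand $S^2\cup e^6\cup e^{10}$, in which successive cells are attached by $\pm\alpha_1$. The boundary of $\alpha_1[10]$ in $E_{12}(S^2\cup e^6)$ is $\pm\beta_1[2]$, and this is nonzero since $E_7=0$. So $\alpha_1[10]$ does not survive in this case either.

Thus $\Omega_{13}(p)=\iota E_{13}$. If $3\nmid p$, then $\alpha_1\beta_1[0]$ is killed by $\beta_1[4]$. If $3\mid p$, then $\iota$ is injective by Corollary \ref{period}.
\end{proof}

\emph{For the rest of this section everything is localized at $2$.} By \eqref{quot} there is an exact sequence
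\begin{equation}\label{exact}
E_{13}(T^{(8)})\longrightarrow\Omega_{13}(p)\xrightarrow{\ s_5\ }\Omega_3(p-5)\xrightarrow{\ \partial\ }E_{12}(T^{(8)}).
\end{equation}
We determine first the image and then the kernel of $s_5$.

\begin{lemma}\label{image}
The image of $s_5$ has order $2$ if $p\equiv0,5,7\pmod8$, and is zero otherwise.
\end{lemma}

\begin{proof}
Let $\gamma\in\pi_9(T^{(8)})$ be the attaching map of the $10$-cell. The group $\Omega_3(p-5)$ is generated by $\iota\nu$, and $\partial(\iota\nu)=\pm\gamma\nu\in E_{12}(T^{(8)})$. So the lemma follows from this table of orders:
\begin{equation}\label{orders}
\begin{array}{c|cccccccc}
p\bmod8&0&1&2&3&4&5&6&7\\ \hline
\Omega_3(p-5)&4&4&1&2&2&8&1&2\\
\gamma\nu&2&4&1&2&2&4&1&1
\end{array}
\end{equation}
The first row is given by Lemma \ref{attach}. For the second, note that the odd-degree $E$-homology groups of all subquotients of $T$ are finite. Hence, if $E_{12}(T^{(k)})$ is torsion-free, then so is the kernel of $E_{12}(T^{(8)})\to E_{12}(T^{(8)}/T^{(k)})$. The order of the torsion element $\gamma\nu$ can then be computed in this quotient.

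\emph{Let $p$ be even.} The $4$-cell is attached to the $2$-cell by $\eta$. The filtration quotients of $E_{12}(T^{(4)})$ are $E_{12}$, then $E_{10}/\eta E_9=0$, and then a subgroup of $\ker(\eta\colon E_8\to E_9)=2E_8$. All are torsion-free, so we may take $k=4$. Now
\[
E_{12}(T^{(8)}/T^{(4)})=E_6(C\eta)=\Z_2\{\iota\nu^2\}.
\]
By Lemma \ref{attach} for $q=p-3$, the image of $\gamma\nu$ is $c(p-3)\iota\nu^2$. It is nonzero exactly when $4\mid p$.

\emph{Let $p$ be odd.} Then $T^{(2)}=C\eta$. By the five lemma,
\[
E_{12}(C\eta)\cong ko_{12}(C\eta)\cong\pi_{12}(ku),
\]
which is torsion-free. So we may take $k=2$. We have $T^{(8)}/T^{(2)}=\Sigma^4Y$, where
\[
Y=T_{p-2}^{(4)}=S^0\cup_\eta e^2\cup_{a\nu}e^4,\qquad\gcd(a,4)=c(p-2),
\]
and both cells are attached to $S^0$. Since $\pi_4^s=\pi_5^s=0$, collapsing $S^0$ gives an isomorphism $\pi_5(Y)\cong\pi_5(S^2\vee S^4)$. Let $\tilde\nu\in\pi_5(C\eta)$ and $\tilde\eta\in\pi_5(C(a\nu))$ be the coextensions of $\nu$ and $\eta$. By Lemma \ref{attach} for $q=p-3$, the image of $\gamma$ in $\pi_5(Y)$ is
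\[
b\tilde\nu+\tilde\eta,\qquad\gcd(b,4)=c(p-3).
\]
Put $t=\tilde\nu\nu\in E_8(Y)$. By \eqref{brackets}, the following hold in $E_8(Y)$:
\[
2t=\iota\langle\eta,2\nu,\nu\rangle=\iota\epsilon,\qquad
\tilde\eta\nu=\iota\langle a\nu,\eta,\nu\rangle=a\,\iota\epsilon.
\]
The map $\iota\colon E_8\to E_8(Y)$ is injective because $E_7=E_5=0$. So $t$ has order $4$, and the image of $\gamma\nu$ is $(b+2a)t$.

If $p\equiv1,5\pmod8$, then $b$ is odd and this element has order $4$. If $p\equiv3\pmod8$, then $a$ is odd and $4\mid b$, so it has order $2$. If $p\equiv7\pmod8$, then $a$ is odd and $b\equiv2\pmod4$, so it is zero. This proves \eqref{orders}.
\end{proof}

\begin{remark}
For $p\equiv5\pmod8$, the nonvanishing of $s_5$ needs no Toda bracket. The source of $\partial$ has order $8$, whereas the torsion subgroup of $E_8(Y)$ has order at most $4$.
\end{remark}

\begin{lemma}\label{bottom}
Let $q$ be even. Then $\iota(\eta\epsilon)\in\Omega_9(q)$ is nonzero if and only if $8\mid q$.
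\end{lemma}

\begin{proof}
If $8\mid q$, apply Corollary \ref{period}. If $q\equiv2\pmod4$, the $4$-cell is attached by $(a\nu,\eta)$ with $a$ odd. Composing this map with $\nu^2$ shows that $\iota(\eta\epsilon)=\iota(\nu^3)=0$.

By Corollary \ref{period}, it remains to treat $q=4$. The skeleton $T_4^{(6)}$ is the Thom spectrum of the stable normal bundle of $\CP^3$, so its top cell splits off:
\[
T_4^{(6)}\simeq Z\vee S^6,\qquad Z=T_4^{(4)}.
\]
Since $E_7=E_5=0$, the group $E_9(Z)=\iota E_9$ is annihilated by $2$. Let $w\in E_9(S^6)$ be the class $\nu$.

By Lemma \ref{attach} for $q=2$, the $8$-cell of $T_4$ is attached by $(\delta,\eta)$, where $\delta\in\pi_7(Z)$ projects to an odd multiple of $\nu$ on the $4$-cell. By the same lemma for $q=4$, collapsing the $2$-sphere in $Z$ gives $Z/S^2\simeq C(2\nu)$. By \eqref{brackets}, the image of $\delta\eta$ in $E_8(Z/S^2)$ is $\iota\langle2\nu,\nu,\eta\rangle=\iota\epsilon$. The map $E_9(Z)\to E_9(Z/S^2)$ is injective since $E_7=0$. Hence $\delta\eta^2=\iota(\eta\epsilon)$ in $E_9(Z)$. Composing $(\delta,\eta)$ with $\eta^2$ and using $\eta^3=4\nu$, we get
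\[
\iota(\eta\epsilon)+4w=0\quad\text{in }\Omega_9(4).
\]

The attaching map of the $10$-cell has zero component on the $8$-cell, by \eqref{steenrod}. So it factors through $Z\vee S^6$. By Lemma \ref{attach} for $q=1$, it gives a relation $z+bw=0$ in $\Omega_9(4)$, with $z\in E_9(Z)$ and $b$ odd. Multiplying by $4$ gives $4w=0$, and therefore $\iota(\eta\epsilon)=0$.
\end{proof}

\begin{lemma}\label{kernel}
The kernel of $s_5$ has order $2$ if $p\equiv2\pmod8$, and is zero otherwise.
\end{lemma}

\begin{proof}
The only term which can contribute to $E_{13}(T^{(8)})$ is $E_9[4]$. If $p$ is odd, it is killed by $d_2$ from $E_8[6]$, because $E_9=\eta E_8$.

If $p$ is even, then $d_2\colon E_9[4]\to E_{10}[2]$ is multiplication by $\eta$, and its kernel is generated by $\eta\epsilon[4]$. This element supports no further differential, since $E_{12}$ is torsion-free. Hence $\ker s_5$ is generated by a class $g$ with $s_2(g)=\iota(\eta\epsilon)\in\Omega_9(p-2)$. The map $s_2$ is injective on $\Omega_{13}(p)$, because $E_{13}(T^{(2)})=0$ at the prime $2$. Now apply Lemma \ref{bottom}.
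\end{proof}

Lemmas \ref{three}, \ref{image} and \ref{kernel} prove Proposition \ref{computation}.

\section{A second smooth structure on $S_p$}\label{smoothing}

\begin{proposition}\label{second}
Let $p\equiv2\pmod8$. There is a marked manifold $(M,x)$ homeomorphic to $S_p$ such that $[M,x]\in\Omega_{13}(p)$ has nonzero $2$-primary component.
\end{proposition}

\begin{proof}
We use smoothing theory \cite[Essays I, IV and V]{KS}. For a smooth manifold $X$ without boundary of dimension at least $5$, the concordance classes of smooth structures correspond to $[X,\mm{TOP/O}]$, naturally for open subsets. Moreover $\pi_m(\mm{TOP/O})=\Theta_m$ for $m\ge5$.

The generator $\theta$ of $\Theta_8$ and the element $\epsilon\in\pi_8(G)$ have the same image in $\pi_8(G/\mm O)$. Put $\Sigma^9=\theta\circ\eta\in\Theta_9$. Then $\Sigma^9$ represents $\eta\epsilon$ in the cokernel of $J$, and so its string bordism class is $\eta\epsilon\in E_9$. Since $\eta^2\epsilon=0$ and $\Theta_{10}\to\pi_{10}(G/\mm O)$ is injective, we have $\Sigma^9\circ\eta=0$.

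Collapsing a section and a fibre of $S_p\to\CP^3$ gives a map
\[
S_p\longrightarrow S^9\cup e^{11}\cup e^{13}.
\]
The map $\Sigma^9\colon S^9\to\mm{TOP/O}$ extends over the $11$-cell because $\Sigma^9\circ\eta=0$. It extends over the $13$-cell because $\Theta_{12}=0$. Let $M$ be the smooth structure on $S_p$ given by the composite $\alpha\colon S_p\to\mm{TOP/O}$. By the topological invariance of rational Pontryagin classes, $p_1(M)=p$.

Let $Y^9\subset S_p$ be the preimage of $\CP^1$. It is the zero set of a transverse section of $2L$, and $[Y]=s_2[S_p,x]=0$. The collapse restricts to a map $Y\to S^9$ of degree one, so $\alpha|_Y$ defines the smooth structure $Y\#\Sigma^9$. On an open tubular neighbourhood of $Y$, the structure of $M$ is therefore concordant to that of the smooth vector bundle $2L$ over $Y\#\Sigma^9$. By concordance extension, we may assume that the two agree near $Y$.

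Then $Y\#\Sigma^9$ is the zero set of a transverse section of $2L$ over $M$. Since $H^1(Y;\Z_2)=H^3(Y)=0$, its $(p-2)$-structure is determined by the orientation and $x$. Thus
\[
s_2[M,x]=[Y]+\iota[\Sigma^9]=\iota(\eta\epsilon),
\]
and this has order $2$ by Lemma \ref{bottom}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{curv}}\label{proofs}

\begin{lemma}\label{sign}
Every cohomology $\CP^3\times S^7$ has an orientation-preserving diffeomorphism which sends $x$ to $-x$.
\end{lemma}

\begin{proof}
The oriented bundle $\bar L-L$ over $\CP^\infty$ has a unique string structure. So replacing $L$ by $\bar L$ defines an automorphism of $\Omega_{13}(p)$. It sends $[M,x]$ to $[M,-x]$ and fixes $\iota E_{13}$. By Proposition \ref{computation} it is the identity. Now apply Proposition \ref{bijection}.
\end{proof}

We may therefore write $[M]$ for $[M,x]$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
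By Proposition \ref{bijection} and Lemma \ref{sign}, the oriented diffeomorphism classes with $p_1=p$ correspond bijectively to the elements of $\Omega_{13}(p)$. We have
\[
[S_p]=0,\qquad[-M]=-[M],\qquad[M\#\Sigma]=[M]+\iota[\Sigma].
\]
For $p\equiv0,2,5,7\pmod8$, define $N_p$ to be the manifold corresponding to the element of order $2$. All the assertions now follow from Proposition \ref{computation} and the isomorphism $\Theta_{13}\cong E_{13}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2) and (3)]
The bundle $5L$ has a nowhere vanishing section over $\CP^4$. So $\rho(M)=0$ implies $s_5[M]=0$. By Proposition \ref{computation} (3), it follows that $\rho(N_p)=1$ for $p\equiv0,5,7\pmod8$. For $p\equiv2\pmod8$, the manifold of Proposition \ref{second} is diffeomorphic to $N_p\#\Sigma$ for some $\Sigma$. Hence $N_p$ is homeomorphic to $S_p$. This proves (2).

Both $p_1$ and $\rho$ are homeomorphism invariants, and $\rho(S_p)=0$. By (1) and (2), a manifold with $p_1=p$ is homeomorphic to $S_p$ if $\rho=0$, and to $N_p$ if $\rho=1$. This proves (3).
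\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Put $p=p_1(M)$ and $p'=p_1(M')$. The inclusion $\CP^2\subset\CP^\infty$ lifts to $M$. Along any such lift the stable tangent bundle of $M$ pulls back to $pL$, since string bundles over $\CP^2$ are stably trivial. The stable fibre homotopy type of the tangent bundle is a homotopy invariant \cite{Atiyah}, and $L$ has order $24$ in $J(\CP^2)$ \cite{AW}. So $M\simeq M'$ implies $p\equiv p'\pmod{24}$, as well as $\rho(M)=\rho(M')$.

Conversely, suppose that $p'=p+24k$ and $\rho(M)=\rho(M')$. Consider the elements
\[
\zeta=3k(L^3-L),\qquad\zeta'=8k(L^2-L)
\]
of $\widetilde{KO}(M)$. Both have first Pontryagin class $24kx^2$. Since $H^8(M)=H^{12}(M)=0$, the class $p_1$ is injective on $\widetilde{KO}(M)\otimes\Z[1/2]$. So $\zeta-\zeta'$ is annihilated by a power of $2$.

By \cite[Theorem 1.1]{Adams}, if two sphere bundles over a finite complex are related by a fibrewise map of degree $a$, then their difference in the $J$-group is annihilated by a power of $a$. Hence $J(\zeta)$ is annihilated by a power of $3$, and $J(\zeta')$ by a power of $2$. It follows that $J(\zeta)=0$.

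There is therefore a degree one normal map to $M$ with target bundle $\mathcal N_M-\zeta$. There is no obstruction to simply connected surgery in dimension $13$ \cite{Browder}. We obtain a smooth manifold $M''\simeq M$ with $p_1(M'')=p+24k=p'$. As $\rho(M'')=\rho(M')$, part (3) shows that $M''$ is homeomorphic to $M'$. Thus $M\simeq M'$.

Finally, all $24$ residues of $p_1$ occur with $\rho=0$, and exactly $9$ occur with $\rho=1$. This gives $33$ homotopy types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Put $p=p_1(M)$. By \cite[Theorem 1.1]{Shen3}, $S_p$ has a metric with $\sec\ge0$. In case (1), $M\#\Sigma\cong S_p$ for some $\Sigma$, and $3[M]=0$. Either additional hypothesis gives $[M]=0$, so that $M\cong S_p$. In case (2), $M$ is homeomorphic to $S_p$.
\end{proof}

\section{The $S^1$ quotients of $S^7\times S^7$}\label{circle}

Let $P(M)$ be the principal circle bundle over $M$ with Euler class $x$. It is $6$-connected, and $H_7(P(M))\cong\Z^2$ by the Gysin sequence. Representing a symplectic basis by embedded spheres, as in the proof of Proposition \ref{bijection}, we see that $P(M)$ is the connected sum of $S^7\times S^7$ with a homotopy sphere. Since $\Theta_{14}\cong E_{14}$, the manifold $P(M)$ is diffeomorphic to $S^7\times S^7$ if and only if its string bordism class vanishes.

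\begin{lemma}\label{total}
The class $[P(M)]\in E_{14}$ is nonzero if and only if $M\cong N_p\#\Sigma$ with $8\mid p$ and $\Sigma\in\Theta_{13}$.
\end{lemma}

\begin{proof}
The cofibration $S^0\to T_{p+1}\to\Sigma^2T_p$ gives an exact sequence
\[
\Omega_{13}(p)\xrightarrow{\ \tau\ }E_{14}\xrightarrow{\ \iota\ }\Omega_{14}(p+1),
\]
in which $\tau[M]=[P(M)]$. So $\tau\ne0$ if and only if $\iota\kappa=0$. By Proposition \ref{computation}, it suffices to show that $\iota\kappa=0$ when $8\mid p$, and that $\iota\kappa\ne0$ when $p$ is odd or $p\equiv2\pmod8$.

For $8\mid p$ we may assume $p=0$, by Corollary \ref{period}. By a theorem of Wood \cite{Wood} (see also \cite{Minami}), the Lie group $G_2$ with its left invariant framing represents $\kappa$. This framing descends to a stable framing of the quotient $S^1\backslash G_2$ by a circle subgroup. We get an element of $\Omega_{13}(0)$ whose image under $\tau$ is $\kappa$. Hence $\iota\kappa=0$.

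For the other cases we use two facts about $\pi_*(tmf)$ \cite{Bauer,BR}: the product $\eta\kappa$ is nonzero, and $\nu\kappa$ is not a multiple of $\eta$. The same then holds in $E_*$.

If $p$ is odd, the connecting map $\Sigma^2T_{p+1}\to S^1$ of the pair $(T_{p+2},S^0)$ is $\eta$ on the bottom cell. It sends $\iota\kappa$ to $\eta\kappa\ne0$. If $p\equiv2\pmod8$, consider the connecting map $\Sigma^4T_{p+1}\to\Sigma C\eta$ of the pair $(T_{p+3},T_{p+3}^{(2)})$. By Lemma \ref{attach}, it is $2$-locally an odd multiple of $\iota\nu$ on the bottom cell. It sends $\iota\kappa$ to $\iota(\nu\kappa)\in E_{17}(C\eta)$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{actions} (1)]
The classifying map of a smooth free circle action on a closed $6$-connected $14$-manifold is $7$-connected. So the orbit space is a cohomology $\CP^3\times S^7$, and the Euler class generates $H^2$. Two such actions are smoothly equivalent if and only if some diffeomorphism of the orbit spaces preserves the Euler classes. By Lemma \ref{sign}, this holds whenever the orbit spaces are diffeomorphic. Lemma \ref{total} identifies the total spaces.
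\end{proof}

In the last proof, the idea of choosing one of the two sphere factors for each prime comes from \cite{Shen2,SS}. Combined with Lemma \ref{power}, it shows that the bordism class vanishes.

\begin{proof}[Proof of Theorem \ref{actions} (2)]
Put $M=M_{\mathbf a,\mathbf b}$, $V_{\mathbf a}=\bigoplus L^{a_i}$ and $V_{\mathbf b}=\bigoplus L^{b_j}$. Then $TM\oplus\mathbb R^3\cong V_{\mathbf a}\oplus V_{\mathbf b}$, so $p_1(M)=p=\sum_i(a_i^2+b_i^2)$. We show that $[M]$ vanishes at every prime $\ell$.

Since the action is free, $\ell$ divides none of the $a_i$ or none of the $b_j$. After exchanging the factors and conjugating coordinates, we may assume that all $a_i$ are positive and prime to $\ell$. Apply Lemma \ref{power} to $a_1,\dots,a_4$ and to the section $s$ of $V_{\mathbf a}$ given by the equivariant map $S^7\times S^7\to\mathbb C^4$, $(u,v)\mapsto u$.

The map $(u,v,z)\mapsto\psi(z)-u$ is transverse to zero. Indeed, at a zero, varying $u$ gives all directions tangent to $S^7$, and the curve $z_i(t)=t^{1/a_i}z_i$ gives the radial direction. So $\Psi[M]$ is represented by
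\[
\Big\{(z,v)\in\mathbb C^4\times S^7\ :\ \sum_i|z_i|^{2a_i}=1\Big\}\Big/S^1,
\]
where $S^1$ acts on $z$ with all weights equal to $1$. Radial projection identifies this manifold with the sphere bundle of $V_{\mathbf b}$ over $\CP^3$, and $x$ generates its second cohomology group. By Lemma \ref{structure}, $\Psi[M]=0$. As $\Psi$ is an isomorphism at $\ell$, the class $[M]$ vanishes at $\ell$.

Thus $[M]=0$, and $M\cong S_p$ by Proposition \ref{bijection}. The last assertion follows from part (1).
\end{proof}

\end{document}
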